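# Branching laws for the low rank unitary representations of O(p,q)

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimal representation of $O(p,q)$ is the first member of a sequence of unipotent representations $\varpi_n^{p,q}$, the theta lifts of the trivial representation of $Sp(2n,\mathbb R)$. For every $n$ and every subgroup $O(p',q')\times O(p'',q'')$ we decompose the restriction of $\varpi_n^{p,q}$, continuous spectrum included, and show that it is multiplicity free. The Parseval–Plancherel formula is proved for the stable range lift of any irreducible unitary representation. We list the spectrum of $\varpi_n^{p,q}$ explicitly when both blocks have size greater than $2n$, and when one block has size at most $n$.

**Contents**

Introduction
§1. Theta lifts and tempered representations
§2. The Parseval–Plancherel formula
§3. Analysis on the cone of isotropic frames
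§4. Construction of discrete spectra
§5. Explicit branching formula

## Introduction

Kobayashi and Ørsted [13] studied the minimal representation $\varpi^{p,q}$ for the symmetric pair
$$(G,G')=(O(p,q),\ O(p',q')\times O(p'',q'')).$$
They obtained the branching law and its Parseval formula when one factor is compact. For two non-compact factors they constructed part of the discrete spectrum and conjectured the rest. We treat arbitrary factors, and we replace $\varpi^{p,q}$ by representations of arbitrary rank in the stable range.

Let $H=Mp(2n,\mathbb R)$. We write $\theta_{p,q}$ for the unitary theta lift from $H$ to $O(p,q)$, and $\theta_n$ for the lift in the other direction (§1.2). In the four statements below we assume
$$p,q\ge 2n,\qquad p+q>4n,\qquad m':=p'+q'\ \ge\ m'':=p''+q''\ \ge 1 .$$
The condition $m'\ge m''$ only orders the factors. As $n$ and $\sigma\in\widehat H$ vary, the lifts $\theta_{p,q}(\sigma)$ include, up to characters, all irreducible unitary representations of low rank [16]. For $p+q$ even we put
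$$\varpi_n^{p,q}:=\theta_{p,q}(\mathbf 1).$$
This representation has Gelfand–Kirillov dimension $n(p+q-2n-1)$, and $\varpi_1^{p,q}=\varpi^{p,q}$ [25]. The letter $\mu$ denotes the Plancherel measure of the group in question.

**Theorem A** (the branching law for $\varpi_n^{p,q}$; see §2.4). *We have*
$$\varpi_n^{p,q}|_{G'}\simeq
\begin{cases}\displaystyle\int^\oplus_{\widehat H}\theta_{p',q'}(\tau)\boxtimes\theta_{p'',q''}(\bar\tau)\,d\mu(\tau)&(m''>2n),\\[3mm]
\displaystyle\int^\oplus_{\widehat{O(p'',q'')}}\theta_{p',q'}\big(\overline{\theta_n(\pi)}\big)\boxtimes\pi\,d\mu(\pi)&(m''\le 2n).\end{cases}$$
*Almost every integrand is zero or irreducible, and the restriction is multiplicity free. The two factors of $G'$ generate von Neumann algebras which are each other's commutants.*

This is a case of a more general formula. Put $L=H$ if $m''>2n$, and $L=O(p'',q'')$ otherwise. The oscillator representation of $O(p'',q'')\times H$ decomposes as $\int_{\widehat L}^\oplus\pi_\xi\boxtimes\tau_\xi\,d\mu(\xi)$, where one of $\pi_\xi,\tau_\xi$ is $\xi$ and the other is its lift. We write $\phi''_\xi$ for the components of a vector $\phi''$.

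**Theorem B** (the Parseval–Plancherel formula for all stable range lifts; see §2). *For every $\sigma\in\widehat H$,*
$$\theta_{p,q}(\sigma)|_{G'}\simeq\int^\oplus_{\widehat L}\theta_{p',q'}(\sigma\otimes\bar\tau_\xi)\boxtimes\pi_\xi\,d\mu(\xi).$$
*The equivalence sends $F=\phi'\otimes\phi''\otimes\bar v$ to $F_\xi=\phi'\otimes\phi''_\xi\otimes\bar v$, where $\phi',\phi''$ are Schwartz functions and $\phi'',v$ are finite under the maximal compact subgroup of $H$. Thus $\|F\|^2=\int\|F_\xi\|^2d\mu(\xi)$, with*
$$\|F_\xi\|^2=\int_H\langle\omega_{p',q'}(h)\phi',\phi'\rangle\,\langle\tau_\xi(h)\phi''_\xi,\phi''_\xi\rangle\,\overline{\langle\sigma(h)v,v\rangle}\,dh .$$

The factors of $G'$ need not be in the stable range, so the integrands may vanish. Most of the paper is spent on deciding which ones do.

For a signature $(r,s)$ with $r+s>2n$, and for $0\le k\le n$, let $\Sigma_k(r,s)$ be the set of pairs $(\lambda,\epsilon)$ with
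$$\lambda_1>\dots>\lambda_{n-k}>0,\qquad \lambda_i\in\mathbb Z+\tfrac{r+s}2,\qquad\epsilon_i=\pm1,$$
such that
$$\Big|\frac{r-s}2-\sum_{\lambda_i>t}\epsilon_i\Big|\le\frac{r+s}2-n\qquad\text{for all }\ 0\le t<\frac{r+s}2-n. \tag{0.1}$$
Such a pair labels a discrete series $\tau(\lambda,\epsilon)$ of $Mp(2n-2k,\mathbb R)$. We denote its lift to $O(r-k,s-k)$ by $\pi^{r-k,s-k}_{\epsilon,\lambda}$. Together with a tempered representation $\eta$ of $\widetilde{GL}_k(\mathbb R)$, the pair also labels an induced representation $I(\eta;\lambda,\epsilon)$ of $H$ (§1.3).

**Theorem C** (the explicit spectrum; see §5).

1) *If $m''>2n$, then $\varpi_n^{p,q}|_{G'}$ is the Hilbert sum, over $0\le k\le n$ and $(\lambda,\epsilon)\in\Sigma_k(p',q')\cap\Sigma_k(q'',p'')$, of*
$$\int^\oplus \operatorname{Ind}\big(\chi_{p',q'}\bar\eta\boxtimes\pi^{p'-k,q'-k}_{\epsilon,\lambda}\big)\boxtimes\operatorname{Ind}\big(\chi_{p'',q''}\eta\boxtimes\pi^{p''-k,q''-k}_{-\epsilon,\lambda}\big)\ d\mu\big(I(\eta;\lambda,\epsilon)\big).$$
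*Here induction is from the stabilizer of an isotropic $k$-plane, and $\chi_{r,s}$ is the character of finite order in (3.2.1). Almost every integrand is non-zero and irreducible.*

2) *If $m''\le n$, the integrand in Theorem A is non-zero for almost every $\pi$.*

For large $\lambda$, condition (0.1) only restricts the number of signs of each kind. For small $\lambda$ their order matters. For example, if $n=2$, $k=0$ and $s=2$, the signs $(+,-)$ are allowed for every $\lambda$, while $(-,+)$ requires $\lambda_2\ge r/2-1$.

**Corollary D.** *Suppose $m''>2n$.*

1) *The discrete spectrum of $\varpi^{p,q}_n|_{G'}$ is empty if $p=2n$ and $p'$ is odd, or if $q=2n$ and $q'$ is odd. Otherwise it is infinite. The continuous spectrum is absent exactly when $p'q'p''q''=0$.*

2) *The discrete part of $\theta_{p,q}(\sigma)|_{G'}$ is the sum of the $\pi^{p',q'}_{\epsilon',\lambda'}\boxtimes\pi^{p'',q''}_{\epsilon'',\lambda''}$ over $\Sigma_0(p',q')\times\Sigma_0(p'',q'')$, with multiplicities*
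$$\dim\operatorname{Hom}_H\big(\tau(\lambda',\epsilon'),\ \sigma\otimes\tau(\lambda'',-\epsilon'')\big).$$

The closest earlier branching laws with non-compact factors concern lifts from $Mp(2,\mathbb R)$. Besides [13], Kobayashi [12] found the discrete spectrum for the representations attached to minimal elliptic orbits. Complete laws in related settings are due to Möllers–Oshima [19] and Frahm–Labriet [5]. Discretely decomposable restrictions of lifts of characters appear in Loke–Ma–Tang [18]. We know of no earlier decomposition for $n\ge2$ with two non-compact factors.

Theorem B is a unitary form of Kudla's see-saw identity [14]. It starts from Li's inner product [15] and from the Plancherel decomposition of the oscillator representation, due to Howe [8] for $n=1$ and to Sakellaridis [20] in general. The composite of two lifts in Theorem A is He's quantum induction [7]. Non-vanishing of lifts of discrete series was proved by Adams [1] in the stable range and by Li [17] for sufficiently regular parameters. Atobe [2] gave a complete criterion for the algebraic lifts of tempered representations of unitary groups.

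Section 1 collects the results we quote, and Section 2 proves Theorems A and B. Section 3 reduces the vanishing question to discrete series, and Section 4 settles it for these. Section 5 proves Theorem C and Corollary D and says what is left open.

## §1. Theta lifts and tempered representations

**1.1.** Let $W=\mathbb R^{2n}$ and $H=H_n=Mp(W)=K\exp\mathfrak p$, with $H_0=\{\pm1\}$. The *sign* of a representation is the scalar by which the non-trivial element of $\ker(H\to Sp(W))$ acts. If $h$ has singular values $e^{\pm t_i}$ on $W$, put $D(h)=\prod_i\cosh t_i$.

Let $\Xi$ be Harish-Chandra's function and $\mathcal C(H)\subset C_r^*(H)$ his Schwartz space. The usual estimates for $\Xi$ give
$$D^{-n}\le C\,\Xi,\qquad\int_H\Xi^2D^{-\delta}\,dh<\infty\quad(\delta>0).\tag{1.1.1}$$

In §§1, 3, 4 and Lemma 2.2 the space $V=\mathbb R^{p,q}$ has arbitrary signature. We put
$$m=p+q,\qquad d=\tfrac m2-n.$$
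Let $\omega=\omega_V=\omega_{p,q}$ be the oscillator representation of $O(V)\times H$ on $L^2(V^n)$, with $O(V)$ acting by substitution. Let $\mathcal S_V$ be the Schwartz space of $V^n$.

On $H$ we have $\omega_{p,q}=\omega_{1,0}^{\otimes p}\otimes\overline{\omega_{1,0}}^{\otimes q}$, of sign $(-1)^m$. The normalized Gaussian in $\omega_{1,0}$ has $K$-type $\det^{1/2}$, and its coefficient has modulus $D^{-1/2}$. The diagonal subgroup acts by dilations, so there is a continuous seminorm $|\cdot|$ on $\mathcal S_V$ with
$$|\langle\omega(h)\phi,\psi\rangle|\le|\phi|\,|\psi|\,D(h)^{-m/2}.\tag{1.1.2}$$
If $d>0$, these coefficients therefore lie in $\mathcal C(H)$.

**1.2.** For a unitary representation $\tau$ of $H$, consider the following form on $\mathcal S_V\otimes\overline{\tau_K}$:
$$(\phi\otimes\bar v,\psi\otimes\bar w)=\int_H\langle\omega(h)\phi,\psi\rangle\,\overline{\langle\tau(h)v,w\rangle}\,dh.\tag{1.2.1}$$
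We say that $\theta_V(\tau)$ is *defined* if the $K$-finite coefficients of $\tau$ are integrable against $D^{-m/2}$ and the form is positive semidefinite. Then $\theta_V(\tau)=\theta_{p,q}(\tau)$ is the unitary representation of $O(V)$ on the separated completion. For $m\le2n$ and a tempered $\pi\in\widehat{O(V)}$, the same integral over $O(V)$ defines $\theta_n(\pi)$.

We say that $\tau$ *meets* $V$ if (1.2.1) is not identically zero. We use this term also for non-unitary $\tau$ when the integrals converge.

**Fact 1.2.**

1) ([9], [15]) *If $\tau$ is irreducible and $\theta_V(\tau)$ is defined, then $\theta_V(\tau)$ is zero or irreducible. If it is non-zero, it determines $\tau$. The same holds for $\theta_n$.*

2) ([15]) *If $p,q\ge2n$ and $m>4n$, then $\theta_V(\sigma)$ is defined for every $\sigma\in\widehat H$. It is non-zero when $\sigma$ has sign $(-1)^m$.*

3) ([3]) *A unitary representation is tempered if the coefficients of a dense set of vectors are $O(\Xi)$. For $K$-finite vectors in a tempered representation, $|\langle\tau(h)v,w\rangle|\le C\,\Xi(h)\|v\|\|w\|$, where $C$ depends only on their $K$-types.*

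4) *If $(f_{ij})$ is a positive definite matrix function with entries in $\mathcal C(H)$ and $\tau$ is tempered, then $\sum_{i,j}\int f_{ij}(h)\overline{\langle\tau(h)v_i,v_j\rangle}\,dh\ge0$ for $v_i\in\tau_K$. In particular $\theta_V(\tau)$ is defined if $d>0$.*

5) ([20, §3]) *Put $L=H$ if $m>2n$, and $L=O(V)$ otherwise. Then $\omega_V\simeq\int^\oplus_{\widehat L}\xi\boxtimes\theta(\xi)\,d\mu(\xi)$.*

6) ([10]) *The restriction $\omega_{p,0}|_H$ is a sum of lowest weight modules. Their lowest $K$-types are the weights $\alpha+(\frac p2,\dots,\frac p2)$, where $\alpha$ is a partition with at most $n$ rows whose first two columns have total length at most $p$.*

Part 1) follows from Howe duality: the Harish-Chandra module of the completion is a unitary, hence semisimple, quotient of Howe's maximal quotient. Part 4) holds because $(\bar f_{ij})$ defines a positive element in a matrix algebra over $C_r^*(H)$; compare [6].

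We shall also use the following observation.

(1.2.2) *If $d>0$, an irreducible tempered $\tau$ which meets $V$ is weakly contained in $\omega_V$.*

Indeed, let $f$ be the coefficient in (1.1.2) and $A\in C_r^*(H)$. Then $(A*\bar f)(h)=\langle\omega(A)\psi,\omega(h)\phi\rangle$. So $\omega(A)=0$ implies $\tau(A)\tau(\bar f)=0$ for all $f$. The ranges of the $\tau(\bar f)$ span a non-zero invariant subspace, hence $\tau(A)=0$.

**1.3.** A *parameter* of length $r$ is a pair $(\lambda,\epsilon)$ such that:

- $\lambda_1\ge\dots\ge\lambda_r\ge0$, with all entries in $\mathbb Z$ or all in $\mathbb Z+\frac12$;
- $\epsilon_i=\pm1$, and the numbers $\epsilon_i\lambda_i$ are distinct.

It is *regular* if $\lambda_1>\dots>\lambda_r>0$.

Let $\tau(\lambda,\epsilon)$ be the limit of discrete series of $H_r$ with Harish-Chandra parameter $(\epsilon_i\lambda_i)$ and positive roots $2\epsilon_ie_i$ and $\epsilon_ie_i\pm e_j$ $(i<j)$. It is a discrete series when the parameter is regular. Its conjugate is $\tau(\lambda,-\epsilon)$. Adding $\rho_{\rm nc}-\rho_{\rm c}$ to the Harish-Chandra parameter gives the highest weight $\gamma$ of its lowest $K$-type:
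$$\gamma_j=\epsilon_j\lambda_j+\epsilon_1+\dots+\epsilon_j.\tag{1.3.1}$$
For $r=0$ we take the character of $H_0$ with the sign under consideration.

Let $P_k=\widetilde{GL}_k\,H_{n-k}\,N$ be the stabilizer of an isotropic $k$-plane in $W$. For a regular parameter of length $n-k$ and an irreducible tempered $\eta$ of the same sign, put
$$I(\eta;\lambda,\epsilon)=\operatorname{Ind}_{P_k}^H(\eta\boxtimes\tau(\lambda,\epsilon)).$$
Induction is always normalized.

**Fact 1.3** (see [23] for 1), and [11, Chapters VII, VIII, XI] for the rest).

1) *Up to a $\mu$-null set, $\widehat H$ consists of the irreducible $I(\eta;\lambda,\epsilon)$. Irreducibility holds for a dense set of $\eta$. The atoms of $\mu$ are the terms with $k=0$.*

2) *Each $\tau(\lambda,\epsilon)$ is a summand of some $I(\eta;\lambda^0,\epsilon^0)$. Here $(\lambda^0,\epsilon^0)$ is obtained by deleting the pairs with $\lambda_i=\lambda_{i+1}$, and the zero entry if there is one.*

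3) *For a regular parameter of length $n$, $\tau(\lambda,\epsilon)$ is a subquotient of $\operatorname{Ind}_{P_1}^H(\chi|\cdot|^{\lambda_n}\boxtimes\tau_0)$. Here $\chi$ has finite order, and the parameter of $\tau_0$ is obtained by deleting the last entry.*

4) *If $\lambda$ and $\lambda-e_i$ are both regular, then $\tau(\lambda,\epsilon)_K\subset\tau(\lambda-e_i,\epsilon)_K\otimes W_{\mathbb C}$.*

Parts 2) and 3) are Schmid's identities. They follow from the cases of $U(1,1)$ and $Mp(2,\mathbb R)$ by cohomological induction in the good range. Part 4) is the translation principle.

## §2. The Parseval–Plancherel formula

**2.1.** Write $V=V'\oplus V''$ for the splitting which defines $G'$. We shall regard $\theta_V(\sigma)$ as the lift to $O(V')$ of the reducible representation $\sigma\otimes\overline{\omega_{V''}}$. This representation need not be tempered. The following lemma supplies the estimate we need.

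**Lemma 2.2.** *Suppose $2e\in\mathbb N$ and $d>e$. Let $\Pi$ be a unitary representation of $H$ such that $\Pi\otimes\omega_{2e,0}$ is tempered.*

1) *The form (1.2.1) for $\Pi$ converges. On each finite sum of $K$-isotypic components it is continuous in $v,w$ for the Hilbert norm.*

2) *Suppose that $\Pi=\int^\oplus\Pi_\xi\,d\mu(\xi)$ and that $\theta_V(\Pi)$ is defined. Then $\theta_V(\Pi_\xi)$ is defined for almost all $\xi$, and $\phi\otimes\bar v\mapsto(\phi\otimes\bar v_\xi)_\xi$ induces a unitary equivalence*
$$\theta_V(\Pi)\simeq\int^\oplus\theta_V(\Pi_\xi)\,d\mu(\xi).$$

*Proof.* 1) Tensor $v$ and $w$ with the Gaussian of $\omega_{2e,0}$ and apply Fact 1.2(3). This gives
$$|\langle\Pi(h)v,w\rangle|\le C\,D(h)^e\,\Xi(h)\,\|v\|\|w\|.\tag{2.2.1}$$
The integrand of (1.2.1) is therefore bounded by a constant times $|\phi||\psi|\|v\|\|w\|D^{e-d}\Xi^2$. This is integrable by (1.1.1).

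2) For almost all $\xi$ the representation $\Pi_\xi\otimes\omega_{2e,0}$ is tempered. So (2.2.1) holds for $\Pi_\xi$ with the same constants. Since $\int\|v_\xi\|\|w_\xi\|d\mu\le\|v\|\|w\|$, Fubini's theorem applies.

Let $S$ be a measurable set. Multiplication by $1_S$ preserves $\Pi_K$, and for $F\in\mathcal S_V\otimes\overline{\Pi_K}$ we obtain
$$\int_S(F_\xi,F_\xi)\,d\mu(\xi)=(1_SF,1_SF)\ge0.\tag{2.2.2}$$
Hence $(F_\xi,F_\xi)\ge0$ almost everywhere.

Choose countable dense subsets of $\mathcal S_V$ and of each isotypic component of $\Pi$. Let $F$ run over the $\mathbb Q(i)$-span of their tensor products. Outside a single null set, all these $F_\xi$ satisfy the inequality, and the chosen $v_\xi$ are dense in each isotypic component of $\Pi_\xi$. By 1), the form for $\Pi_\xi$ is then semidefinite and the $F_\xi$ are dense in its completion.

These sections define the measurable field, and (2.2.2) shows that our map is isometric. Its image is fibrewise dense and stable under every $1_S$, so the map is onto. ∎

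**2.3.** *Proof of Theorem B.* Put
$$\Pi=\sigma\otimes\overline{\omega_{V''}},\qquad e=\max(0,\,n-m''/2).$$
By (1.1.2), the coefficients of a dense set of vectors in $\Pi\otimes\omega_{2e,0}$ are $O(D^{-n})$, so this representation is tempered. Our hypotheses give $m'/2-n>e$. Thus Lemma 2.2 applies to $V'$ and $\Pi$.

The forms defining $\theta_V(\sigma)$ and $\theta_{V'}(\Pi)$ are the same integral on
$$\mathcal S_{V'}\otimes(\mathcal S_{V''})_K\otimes\overline{\sigma_K}.$$
This space is dense for the first form by (1.1.2), and for the second by Lemma 2.2(1). The first form is semidefinite by Fact 1.2(2). Hence $\theta_{V'}(\Pi)$ is defined, and it equals $\theta_V(\sigma)$ as a representation of $G'$.

By Fact 1.2(5), $\Pi=\int^\oplus(\sigma\otimes\bar\tau_\xi)\boxtimes\bar\pi_\xi\,d\mu(\xi)$. Lemma 2.2(2) now gives the decomposition, the intertwining map and the norm formula. ∎

**2.4.** *Proof of Theorem A.* Take $\sigma=\mathbf 1$. If $L=H$, also make the substitution $\tau=\bar\xi$, which preserves $\mu$. This gives the two formulas.

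By Fact 1.2(1), on the set where the integrand is non-zero, both of its factors are irreducible and each of them determines $\xi$. For a group of type I, a direct integral of multiples of pairwise inequivalent irreducible representations is the central decomposition. So the two factors of $G'$ generate the algebras
$$\int^\oplus\mathcal B(\mathcal H'_\xi)\otimes1\qquad\text{and}\qquad\int^\oplus1\otimes\mathcal B(\mathcal H''_\xi),$$
where $\mathcal H'_\xi\otimes\mathcal H''_\xi$ is the space of the integrand. These algebras are each other's commutants, and their intersection is abelian. ∎

## §3. Analysis on the cone of isotropic frames

**3.1.** We need a unitary version of Kudla's induction principle [14], valid in both directions. Assume $d>0$ and $1\le k\le n$. Let $\tau_0$ be a discrete series of $H_{n-k}$ and $\eta$ an irreducible tempered representation of $\widetilde{GL}_k$, both of sign $(-1)^m$. Consider the condition
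$$\min(p,q)\ge k,\quad\text{and}\quad\tau_0\ \text{meets}\ V_0:=\mathbb R^{p-k,q-k}.\tag{3.1.1}$$

**Theorem 3.1.**

1) *The representation $I=\operatorname{Ind}_{P_k}^H(\eta\boxtimes\tau_0)$ meets $V$ if and only if (3.1.1) holds. If it holds and $I$ is irreducible, then*
$$\theta_V(I)\simeq\operatorname{Ind}\big(\chi_{p,q}\bar\eta\boxtimes\theta_{V_0}(\tau_0)\big).$$

2) *Let $k=1$ and $0<\kappa<d$. If $\operatorname{Ind}_{P_1}^H(\eta|\cdot|^\kappa\boxtimes\tau_0)$ meets $V$, then (3.1.1) holds.*

The proof is in §3.4, after two lemmas.

**3.2.** View $\phi\in\mathcal S_V$ as a function of $x\in V^k$ with values in $\mathcal S(V^{n-k})$. The group $H_{n-k}$ acts on the values. Put $W_0=\mathbb R^{2n-2k}$. For $g\in\widetilde{GL}_k$ and $(s,w)\in N=\operatorname{Sym}_k\times W_0^k$ we have
$$\omega(g)\phi(x)=\chi_{p,q}(g)|\det g|^{m/2}\phi(xg),\qquad\omega(s,w)\phi(x)=e^{i\operatorname{tr}sQ(x)}\,U\Big(\sum_i x_i\otimes w_i\Big)\phi(x).\tag{3.2.1}$$
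Here $Q(x)$ is the Gram matrix, and $U$ is the Schrödinger representation of the Heisenberg group of $V\otimes W_0$.

Put $J=H_{n-k}N$, extend $\tau_0$ trivially to $N$, and define
$$B(\phi\otimes\bar v,\psi\otimes\bar w)=\int_J\langle\omega(j)\phi,\psi\rangle\overline{\langle\tau_0(j)v,w\rangle}\,dj.$$
By Harish-Chandra's theorem on constant terms [23, §7.2], integration over $N$ maps $\mathcal C(H)$ continuously into $\mathcal C(H_{n-k})$, and the integral defining $B$ converges absolutely. So $B$ is continuous in $\phi$ and $\psi$.

Conjugation by $g$ multiplies $dj$ by $|\det g|^{2n-k+1}$. Hence
$$R(g):=|\det g|^{-(2n-k+1)/2}\,\omega(g)\quad\text{preserves }B.\tag{3.2.2}$$

Let $\Omega$ be the set of linearly independent $x\in V^k$ with $Q(x)=0$, equipped with the measure $\delta(Q)$. It is non-empty exactly when $\min(p,q)\ge k$, and then it is a single $O(V)$-orbit.

For $x\in\Omega$ spanning $Y$, write $V=Y\oplus V_0\oplus Y^*$. After a partial Fourier transform, $\mathcal S(V^{n-k})$ consists of Schwartz functions from $Y^*\otimes W_0$ to $\mathcal S(V_0^{n-k})$. In this model $U(Y\otimes W_0)$ acts by multiplication by characters. Let $r_x$ be evaluation at $0$. It is surjective. It is equivariant for $H_{n-k}$, and also for the stabilizer of $x$, which acts on the target through $O(Y^\perp/Y)=O(V_0)$. With a suitable normalization of $r_x$, Fourier inversion gives
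$$\int_{W_0^k}\Big\langle U\Big(\sum_i x_i\otimes w_i\Big)\phi_0,\psi_0\Big\rangle dw=\langle r_x\phi_0,r_x\psi_0\rangle.\tag{3.2.3}$$

**Lemma 3.2.** *Let $y,y'\in\mathcal S(V^{n-k})\otimes\overline{(\tau_0)_K}$. Let $\varphi,\varphi'\in C_c^\infty(V^k)$ be supported on linearly independent tuples. Then, up to a positive constant,*
$$B(\varphi\otimes y,\varphi'\otimes y')=\int_\Omega\varphi\bar\varphi'(x)\,(r_xy,r_xy')_{\theta_{V_0}(\tau_0)}\,dx.\tag{3.2.4}$$
*The completion of the span of these vectors is the space $L^2(\Omega;\theta_{V_0}(\tau_0))$ of sections of the homogeneous bundle.*

*Proof.* Integrate first over $s$. As $Q$ is a submersion on the supports, Fourier inversion replaces $V^k$ by $\Omega$.

Next integrate over $w$. The integrand of (3.2.3) is a Schwartz function of $w$, uniformly for $x$ in a compact subset of $\Omega$. So we may apply (3.2.3) under the integral over $\Omega$.

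Finally integrate over $H_{n-k}$. The interchange is justified by (1.1.2) for $V_0$, because $x\mapsto r_x\phi_0$ is continuous in local trivializations. This proves (3.2.4).

The sections obtained are fibrewise dense and stable under multiplication by test functions. This gives the last assertion. ∎

**3.3.** It remains to show that the linearly dependent tuples contribute nothing.

**Lemma 3.3.** *If (3.1.1) fails, then $B=0$.*

*Proof.* The form $\int_N\langle\omega(z)\phi,\psi\rangle dz$ is semidefinite because $N$ is amenable. It is also $H_{n-k}$-invariant. Fact 1.2(4), applied to $H_{n-k}$, shows that $B$ is semidefinite.

Fix $y$. By (3.2.1), $B(\varphi\otimes y,\varphi'\otimes y)$ is the value of a distribution $\nu$ on $\varphi\bar\varphi'$, for all $\varphi,\varphi'\in C_c^\infty(V^k)$. Since $\nu(|\varphi|^2)\ge0$, this distribution is a positive Radon measure. By (3.2.2),
$$\nu(Sg)=|\det g|^{2d+k-1}\nu(S)$$
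for Borel sets $S$. By Lemma 3.2 and the hypothesis, $\nu$ is carried by the cone $Z$ of dependent tuples.

Regard $x$ as a map $\mathbb R^k\to V$, and let $S$ be the unit ball for a Euclidean operator norm. Choose a $\delta$-net of $O(\delta^{1-k})$ unit vectors $z_\alpha\in\mathbb R^k$. Let $g_\alpha$ act by $\delta$ on $z_\alpha$ and by $1$ on $z_\alpha^\perp$. Every $x\in Z\cap S$ satisfies $|xz_\alpha|\le\delta$ for some $\alpha$, so $x\in(2S)g_\alpha$. Therefore
$$\nu(Z\cap S)\le C\,\delta^{1-k}\,\delta^{2d+k-1}=C\,\delta^{2d}.$$
Letting $\delta\to0$ and then scaling, we get $\nu=0$. The Cauchy–Schwarz inequality and continuity give $B=0$. ∎

**3.4.** *Proof of Theorem 3.1.* Put
$$B_\eta(X\otimes\bar z,X'\otimes\bar z')=\int_{\widetilde{GL}_k}B(R(g)X,X')\,\overline{\langle\eta(g)z,z'\rangle}\,dg.$$
For $F\in I_K$ put $T(\phi\otimes\bar F)=\int_K\omega(l)\phi\otimes\overline{F(l)}\,dl$. The coefficients of $I$ are $\int_K\langle F(lh),F'(l)\rangle dl$. Integration in the coordinates $H=P_kK$ therefore gives
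$$(\phi\otimes\bar F,\phi'\otimes\bar F')=B_\eta\big(T(\phi\otimes\bar F),T(\phi'\otimes\bar F')\big).\tag{3.4.1}$$

The same formula holds in case 2), with $\eta|\cdot|^\kappa$ in place of $\eta$. To justify it in both cases, put $\kappa=0$ in case 1). The function $\int_K|\langle F(lh),F'(l)\rangle|dl$ is bounded by a multiple of the spherical function with parameter $(\kappa,0,\dots,0)$, hence by $CD^\kappa\Xi$. The whole integral is thus dominated by $\int D^{\kappa-d}\Xi^2<\infty$. Lemma 3.3 now proves 2) and the necessity in 1).

Assume (3.1.1). We first check that the image of $T$ is dense for $B_\eta$. Let $v$ be a $(K\cap P_k)$-finite vector of $\eta\boxtimes\tau_0$, let $\beta$ be a $K$-finite function on $K$, and put
$$F(l)=\int_{K\cap P_k}\beta(l_0^{-1}l)\,l_0v\,dl_0.$$
The form $B_\eta$ is invariant under $K\cap P_k$ in each variable. So $T(\phi\otimes\bar F)$ has the same $B_\eta$-products as $\omega(\bar\beta)\phi\otimes\bar v$. Letting $\beta$ run through an approximate identity proves the density. Thus $\theta_V(I)$ is the completion for $B_\eta$.

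Now take the vectors of Lemma 3.2. The space $\Omega$ is a principal $GL_k$-bundle over the isotropic Grassmannian, and $R$ is $\chi_{p,q}$ times unitary translation along the fibres. On one fibre, with $\zeta=\chi_{p,q}\bar\eta$, we have
$$\iint\varphi(g'g)\overline{\varphi(g')}\,\langle\zeta(g)\bar z,\bar z\rangle\,dg\,dg'=\Big\|\int\varphi(g)\zeta(g)\bar z\,dg\Big\|^2.$$
So integration along the fibres maps these vectors isometrically onto a dense subspace of $\operatorname{Ind}(\zeta\boxtimes\theta_{V_0}(\tau_0))$. This non-zero representation is therefore contained in $\theta_V(I)$. If $I$ is irreducible, Fact 1.2(1) gives equality. ∎

## §4. Construction of discrete spectra

**4.1.** Assume $d>0$. Let $(\lambda,\epsilon)$ be a regular parameter of length $n-k$ with $\lambda_i\in\mathbb Z+\frac m2$.

**Theorem 4.1.** *The representation $I(\eta;\lambda,\epsilon)$ meets $V$ if and only if $(\lambda,\epsilon)\in\Sigma_k(p,q)$.*

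Let $a$ and $b$ be the numbers of plus and minus signs, and put
$$g_l=\frac{p-q}2-(\epsilon_1+\dots+\epsilon_l)\in d+\mathbb Z,\qquad u=\#\{i:\lambda_i\ge d\}.$$
Condition (0.1) reads
$$|g_l|\le d\qquad(u\le l\le n-k).\tag{4.1.1}$$
We have
$$d+g_{n-k}=p-k-2a,\qquad d-g_{n-k}=q-k-2b.\tag{4.1.2}$$
In particular (4.1.1) implies $\min(p,q)\ge k$.

Replacing $(n,p,q)$ by $(n-k,p-k,q-k)$ changes neither $d$ nor the $g_l$. By Theorem 3.1(1), for each value of $d$ it is therefore enough to treat $k=0$. The case $n=0$ is trivial.

From now on $\tau=\tau(\lambda,\epsilon)$ is a discrete series of $H$. We prove necessity in §4.4 and sufficiency in §4.6.

**4.2.** Let $E$ be a finite-dimensional $K$-submodule of a unitary representation $\Pi$. Let $\Phi_E(h)$ be the compression of $\Pi(h)$ to $E$. Call $E$ *positive* if $\Phi_E(x)$ is positive semidefinite for all $x\in\exp\mathfrak p$. Tensor products, conjugates and $K$-submodules of positive modules are positive.

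If $E_1\simeq E_2$ are non-zero and positive, then
$$\int_H\operatorname{tr}\big(\Phi_{E_1}(h)\Phi_{E_2}(h)^*\big)\,dh>0.\tag{4.2.1}$$
Indeed, the integrand is $K$-invariant, non-negative on $\exp\mathfrak p$, and positive at the identity.

This method is due to Li [17]. The next lemma goes back to Flensted-Jensen [4] and Sun [21]. We include a proof because we need limits of discrete series.

**Lemma 4.2.** *The lowest $K$-type $E$ of a unitary lowest weight module, or of any $\tau(\lambda,\epsilon)$, is positive.*

*Proof.* For a lowest weight module, $\Phi_E(x)$ is the action of the middle component of $x$ in $\exp\mathfrak p^+K_{\mathbb C}\exp\mathfrak p^-$. For $x\in\exp\mathfrak p$ this component is a positive Hermitian matrix.

For $\tau(\lambda,\epsilon)$, let $\mathfrak u$ be the sum of the positive root spaces and $T_c$ the compact Cartan subgroup. The Harish-Chandra module is obtained by applying the middle derived Zuckerman functor to the Verma module with lowest weight $\gamma+2\rho_{\rm c}$. The $K$-type $E$ is the bottom layer, which comes from the $\mathfrak k$-submodule generated by the lowest weight vector $m_0$.

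The algebra $U(\mathfrak h)^K$ acts on a derived functor module by functoriality [24]. It therefore acts on $E$ by the same character as on $m_0$.

Near the identity of $H_{\mathbb C}$, define $\Delta(zt\bar z)=t^{\gamma+2\rho_{\rm c}}$ for $z\in\exp\mathfrak u$, $t\in(T_c)_{\mathbb C}$ and $\bar z\in\exp\bar{\mathfrak u}$. The Taylor series of $\Delta$ sends $X\in U(\mathfrak h)$ to the coefficient of $m_0$ in $Xm_0$. Averaging $X$ over $K$, we obtain near the identity
$$\operatorname{tr}\Phi_E(x)=\dim E\int_K\Delta(l^{-1}xl)\,dl.$$

Replace $x$ by $yxy^*$, with $y\in K_{\mathbb C}$ near the identity. Substitute for $l$ using the Iwasawa decomposition $yl'=l\,t\,z$ in $K_{\mathbb C}$. If $v\in E$ is a unit highest weight vector, then
$$\Delta(l^{-1}yxy^*l)=t^{2\gamma+4\rho_{\rm c}}\Delta(l'^{-1}xl'),\qquad dl=t^{-4\rho_{\rm c}}dl',\qquad t^{2\gamma}=\|yl'v\|^2.$$
The operators $y^*y$ span $\operatorname{End}E$. It follows that
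$$\Phi_E(x)=\dim E\int_K\Delta(l^{-1}xl)\,\langle\,\cdot\,,lv\rangle\,lv\;dl.$$

Every $x\in\exp\mathfrak p$ has a Cholesky decomposition $x=ztz^*$ with $t$ positive. So $\Delta$ extends to a positive analytic function on $\exp\mathfrak p$. By analyticity the last formula holds on all of $\exp\mathfrak p$, which proves positivity. ∎

**Lemma 4.3.** *If $\lambda_n\ge d$, $p\ge2a$ and $q\ge2b$, then $\tau$ meets $V$.*

*Proof.* By (4.1.2) we have $|g_n|\le d$, hence $|g_j|\le d+n-j\le\lambda_j$. By (1.3.1),
$$\gamma_j-\tfrac{p-q}2=\epsilon_j\lambda_j-g_j.$$
So at most $a$ of these integers are positive, and at most $b$ are negative. Let $\alpha$ be the partition formed by the positive ones, and $\beta$ that formed by the absolute values of the negative ones.

By Fact 1.2(6), $\alpha+\frac p2$ is a lowest $K$-type in $\omega_{p,0}$, and $\beta+\frac q2$ is one in $\omega_{q,0}$. The tensor product of the first with the conjugate of the second contains $\gamma$ as its Cartan component. Thus $\mathcal S_V$ contains a positive copy of the lowest $K$-type of $\tau$. Apply (4.2.1). ∎

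**4.4.** *Proof of necessity in Theorem 4.1.* Suppose that $\tau$ meets $V$. We first show $p\ge2a$, by the argument used for conservation relations [22].

Choose $c\in\{1,2\}$ with $c\equiv m \pmod 2$. Since $\lambda_n\ge c/2$, Lemma 4.3 shows that $\tau$ meets $\mathbb R^{2a+c,2b}$. For each of the two spaces, a suitable map
$$\phi\mapsto\int_H\langle\phi,\omega(h)\psi\rangle\,\tau(h)v\,dh$$
is a continuous $H$-map to $\tau$ with dense image. Pairing the two maps gives a non-zero invariant functional on the Schwartz space of $\omega_{P,Q}$, where
$$P=p+2b,\qquad Q=q+2a+c.$$
Restricting it to the polynomial Fock space, we see that $\omega_{P,0}$ and $\omega_{Q,0}$ have a common constituent. So $\alpha+\frac P2=\beta+\frac Q2$ for partitions as in Fact 1.2(6).

Suppose $p<2a$. Then $P\le2n-1$. As $P+Q\ge4n+2$, we get $Q-P\ge4$, so all $n$ rows of $\alpha$ have length at least $2$. This forces $P\ge2n$, a contradiction. By symmetry $q\ge2b$ as well, and therefore $|g_n|\le d$.

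If $u=n$, this is (4.1.1). Otherwise $\lambda_n<d$. By Fact 1.3(3), the coefficients of $\tau$ are coefficients of a representation to which Theorem 3.1(2) applies. So the discrete series with the last entry deleted meets $\mathbb R^{p-1,q-1}$. Induction on $n$ gives $|g_l|\le d$ for $u\le l\le n-1$. ∎

**4.5.** The next lemma lets us lower a parameter, as long as no entry passes from $d$ to $d-1$.

**Lemma 4.5.** *Suppose that $d>1$, that $\lambda$ and $\lambda-e_i$ are regular, and that $\lambda_i\ne d$. If $\tau(\lambda,\epsilon)$ meets $V$, so does $\tau(\lambda-e_i,\epsilon)$.*

*Proof.* Let $\mathbf C=\sum X_\alpha X^\alpha$ be the Casimir element for the form $\frac12\operatorname{tr}_W$. It acts by $|\lambda|^2-|\rho|^2$ on $\tau(\lambda,\epsilon)$ and by $2n+1$ on $W$.

On each of the $m$ tensor factors of $\omega_V$, let $\hat w$ $(w\in W)$ be the Weyl operators, scaled so that $[\hat w,\hat w']=\langle w,w'\rangle$. Take bases of $W$ with $\langle w_\beta,w^{\beta'}\rangle=\delta_{\beta\beta'}$. For the $j$-th factor define $H$-maps
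$$c_j(\phi\otimes w)=\hat w\phi,\qquad\iota_j(\phi)=\sum_\beta\hat w_\beta\phi\otimes w^\beta .$$
Split $\hat w_\beta\hat w$ into its symmetric part and its commutator part. This gives $\iota_jc_j=\sum X_\alpha\otimes X^\alpha+\frac12$, where $X_\alpha$ acts on the $j$-th factor. Summing over $j$, we obtain on $\mathcal S_V\otimes W$
$$\mathbf C_{\omega\otimes W}-\mathbf C_\omega\otimes1+(2d-1)=2\sum_j\iota_jc_j.$$
Each term on the right factors through $\mathcal S_V$. So if $f$ is a coefficient of $\mathcal S_V$ and $\ell$ is a real coefficient of $W$, then
$$f_\ell:=\mathbf C(f\ell)-(\mathbf Cf)\ell+(2d-1)f\ell$$
is a sum of coefficients of $\mathcal S_V$.

By Fact 1.3(4), a $K$-finite coefficient $\psi$ of $\tau(\lambda,\epsilon)$ is a finite sum $\sum\psi_\beta\ell_\beta$, where the $\psi_\beta$ are $K$-finite coefficients of $\tau(\lambda-e_i,\epsilon)$. Since $\ell=O(D)$ and $d>1$, the functions $f\ell$ lie in $\mathcal C(H)$. We may therefore integrate by parts:
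$$\sum_\beta\int f_{\ell_\beta}\bar\psi_\beta=\big(|\lambda-e_i|^2-|\lambda|^2+2d-1\big)\int f\bar\psi=2(d-\lambda_i)\int f\bar\psi.$$
For suitable $f$ and $\psi$ the right side is non-zero. ∎

**4.6.** *Proof of sufficiency in Theorem 4.1.* We use induction on $2d$, for all $n$ at once. Assume (4.1.1).

If $u=n$, Lemma 4.3 applies. This covers $d\le1$, so we may suppose $u<n$ and $d>1$. Conjugation interchanges $p$ and $q$ and changes the sign of every $g_l$. Hence we may also assume $g_n>-d$. In particular $p\ge1$.

*Step 1: a convenient parameter.* Put
$$\tilde\lambda_i=\lambda_i+u+1-i\quad(i\le u),\qquad\tilde\lambda_{u+j}=d-j\quad(1\le j\le n-u).$$
Then $\tilde\lambda_i\ge\lambda_i$ for all $i$. We pass from $\tilde\lambda$ to $\lambda$ by unit steps, lowering the last coordinate to its final value, then the one before it, and so on. All intermediate parameters are regular, and no entry equal to $d$ is lowered. By Lemma 4.5 it suffices to show that $\tilde\tau=\tau(\tilde\lambda,\epsilon)$ meets $V$.

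*Step 2: passage to $\mathbb R^{p-1,q}$.* Put $\lambda'_i=\tilde\lambda_i-\epsilon_i/2$. This sequence is non-negative and weakly decreasing, and the numbers $\epsilon_i\lambda_i'=\epsilon_i\tilde\lambda_i-\frac12$ are distinct. So $\tau'=\tau(\lambda',\epsilon)$ is defined.

We claim that $(\lambda',\epsilon)$ satisfies (0.1) for the signature $(p-1,q)$. Let $0\le t<d-\frac12$, and put $l=\#\{i:\lambda'_i>t\}$, so that $l\ge u$. We must show $|g_l-\frac12|\le d-\frac12$. By (4.1.1), this can fail only if $g_l=-d$.

Suppose $g_l=-d$. Then $l<n$, and $g_{l+1}\ge-d$ forces $\epsilon_{l+1}=-1$.

- If $l=u$, then $\lambda'_{l+1}=d-\frac12>t$.
- If $l>u$, then $g_{l-1}\ge-d$ forces $\epsilon_l=+1$, and so $\lambda'_{l+1}=\lambda'_l>t$.

Both cases contradict the definition of $l$. The claim follows.

Deleting the equal pairs and the zero entry of $\lambda'$ does not change the sums in (0.1). The resulting regular parameter $(\lambda^0,\epsilon^0)$ therefore lies in some $\Sigma_k(p-1,q)$. By the induction hypothesis, every $I(\eta;\lambda^0,\epsilon^0)$ meets $\mathbb R^{p-1,q}$.

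The irreducible ones are weakly contained in $\omega_{p-1,q}$ by (1.2.2). By density and the continuity of coefficients in $\eta$, so are all of them. Fact 1.3(2) now shows that $\tau'$ is weakly contained in $\omega_{p-1,q}$.

*Step 3: return to $\mathbb R^{p,q}$.* It follows that $\tau'\otimes\omega_{1,0}$ is weakly contained in $\omega_{p,q}$. By (1.3.1), the lowest $K$-type of $\tau'$, tensored with the Gaussian, is isomorphic to the lowest $K$-type of $\tilde\tau$. Both are positive by Lemma 4.2.

By (4.2.1), there is a $K$-finite coefficient $\psi$ of $\tilde\tau$ such that $\bar\psi\in\mathcal C(H)$ acts by a non-zero operator in $\tau'\otimes\omega_{1,0}$. By weak containment, $\omega_{p,q}(\bar\psi)\ne0$. This means that $\tilde\tau$ meets $V$. ∎

## §5. Explicit branching formula

**5.1.** We return to the hypotheses of the Introduction.

*Proof of Theorem C(1).* In Theorem A we may take $\tau=I(\eta;\lambda,\epsilon)$ irreducible and of sign $(-1)^{m'}$, by Fact 1.3(1). Then $\bar\tau=I(\bar\eta;\lambda,-\epsilon)$.

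The condition $(\lambda,-\epsilon)\in\Sigma_k(p'',q'')$ is the same as $(\lambda,\epsilon)\in\Sigma_k(q'',p'')$. So Theorem 4.1 shows that the integrand is non-zero exactly for the stated parameters. Theorem 3.1(1) identifies its two factors. ∎

*Proof of Corollary D.* 1) Put $x=\min(p',q'')$ and $y=\min(q',p'')$. By (4.1.2), a parameter with given $a,b,k$ can occur only if
$$2a+k\le x,\qquad2b+k\le y.$$
If these inequalities hold, all sufficiently large $\lambda$ occur. Note that
$$x+y=\min(m',m'',p,q)\ge2n.$$

A solution with $k=0$ and $a+b=n$ exists unless $x+y=2n$ with $x$ and $y$ odd. This is the stated exception.

If $xy=0$, only $k=0$ is possible. Otherwise choose $1\le x_0\le x$ and $1\le y_0\le y$ with $x_0+y_0=2n$. Then $k=\min(x_0,y_0)$, $a=(x_0-k)/2$, $b=(y_0-k)/2$ is a solution with $k\ge1$.

2) Since $\pi_\xi$ determines $\xi$, an irreducible summand in Theorem B lies over an atom of $\mu$, that is, over a discrete series $\tau''$. The representation $\sigma\otimes\bar\tau''$ embeds in $\sigma\otimes L^2(H)$, which is a multiple of the regular representation. So it is a direct integral with respect to $\mu$. Apply Lemma 2.2(2) to this integral, take the atoms again, and use Theorem 4.1. ∎

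**5.2.** *Proof of Theorem C(2).* By Theorem A it suffices to prove the following statement.

*If $V''\subset V$ is non-degenerate of dimension at most $n$, then $\varpi_n^{p,q}|_{O(V'')}$ contains the regular representation of $O(V'')$.*

We use induction on $\dim V''$, with $\varpi_0$ the trivial representation. The case $V''=0$ is clear.

By symmetry assume $p''\ge1$. Then $p'\ge n$ and $q'\ge n+1$. So we can write $V'=\mathbb R^{1,1}\oplus V_1'$, where $V_1'$ contains a negative vector. Put $V_1=V_1'\oplus V''$.

The representation $\omega_{1,1}|_H$ is the natural one on $L^2(W)$. For $k=1$, the group $J$ of §3.2 is the stabilizer of a vector $w_0\ne0$. Fix $\beta\in C_c^\infty(H)$ with $\beta\ge0$ and $\int\beta=1$. To $\phi\in\mathcal S_{V_1}$ attach the function
$$\tilde\phi(hw_0)=\int_J\beta(hj)\,\omega_{V_1}(hj)\phi\,dj.$$
It lies in $C_c^\infty(W;\mathcal S_{V_1})\subset\mathcal S_V$. Unfolding gives
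$$\langle\omega_V(h')\tilde\phi,\tilde\phi\rangle=\int_H\int_J\beta(h'^{-1}hj)\,\beta(h)\,\langle\omega_{V_1}(j)\phi,\phi\rangle\,dj\,dh.$$
Integrating over $h'$, we obtain
$$\|\tilde\phi\|^2_{\varpi_n^{p,q}}=\int_J\langle\omega_{V_1}(j)\phi,\phi\rangle\,dj.$$
To justify this, note that $D(j)\asymp D(h')$ on the support of the integrand. Also, the double integral without its last factor is a coefficient of $\omega_{1,1}$. By (1.1.2), the integral of the absolute value is thus at most $C\int_HD^{-m/2}<\infty$.

Hence $\phi\mapsto\tilde\phi$ is an $O(V_1)$-equivariant isometry from the form $B$ for $V_1$, with $k=1$ and $\tau_0=\mathbf 1$, into $\varpi_n^{p,q}$. The proof of Lemma 3.2 applies to this $B$: we have just proved convergence over $J$, and the integral over $H_{n-1}$ converges because $m-4>4(n-1)$. Therefore
$$\varpi_n^{p,q}|_{O(V_1)}\supset L^2\big(\Omega;\varpi_{n-1}^{p-2,q-2}\big),$$
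where $\Omega$ is the null cone of $V_1$ without its vertex.

Consider the non-empty open set of $x=(x',x'')\in\Omega$ with $x''$ positive. As an $O(V'')$-space it is
$$\{x'\in V_1':x'\text{ negative}\}\times O(V'')/O(V_2),\qquad V_2=\mathbb R^{p''-1,q''}.$$
The stabilizer $O(V_2)$ acts on the fibre through the inclusion $V_2\subset x^\perp/x$. By induction the fibre contains $L^2(O(V_2))$. By induction in stages, the sections over this open set contain $L^2(O(V''))$. ∎

**5.3.** We close with three remarks.

1) (the minimal representation) For $n=1$, the lifts $\pi^{p,q}_{\pm,\lambda}$ are the discrete series of the hyperboloids [8], denoted in the same way in [13]. If $m''\ge3$, Theorem C shows that the discrete spectrum is that of [13, Theorem C] with $\lambda>1$ replaced by $\lambda>0$. So in this range the values $\lambda=0,-\frac12$, which are allowed by the conjecture in [13, §9.8], do not occur.

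2) (the intermediate range) For $n<m''\le2n$, Theorems A and B hold, but we have not proved a parameter criterion for the non-vanishing of the integrand.

Theorem C(2) does not extend to this range. If $V''$ is definite, its determinant character does not occur in $L^2((V'')^n)$ when $m''>n$.

If $p',q'\ge2n$, the only obstruction is $\theta_n(\pi)=0$. Indeed, $\omega_{2n,2n}=L^2(\operatorname{End}W)$ has non-negative coefficients supported arbitrarily near the identity of $Sp(W)$. So every representation of sign $(-1)^{m'}$ meets $V'$.

3) (general $\sigma$) By Theorem B and Lemma 2.2, the irreducible decomposition of $\theta_{p,q}(\sigma)|_{G'}$ is obtained by lifting that of the tensor products $\sigma\otimes\bar\tau_\xi$. We do not decompose these tensor products for $\sigma\ne\mathbf 1$.
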